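\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\symS}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}

\title{The number of boundary strata of $\overline{\mathcal M}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the number of strata of the moduli space $\Mbar_{g,n}$ of stable curves, or equivalently, for the number of isomorphism classes of stable graphs. The formula holds as $g\to\infty$, uniformly in all $n\geq0$, and the markings may be ordered, unordered or colored. In particular, $\Mbar_g$ has asymptotically $C(g-2)!\,K^{g-1}$ strata, with explicit constants $C=27.19\ldots$ and $K=3.103\ldots$. We also show that the geometric genus of a random stratum is asymptotically Poisson, and that the codimension of a random stratum of $\Mbar_g$ is asymptotically normal.
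\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $\Mbar_{g,n}$ is stratified by the topological types of stable curves. The strata are indexed by stable graphs, which also index the cones of the moduli space of tropical curves \cite{ACP}. In this paper, we solve the problem of counting them asymptotically in large genus, with no restriction on the number of markings.

\subsection{Counting stable graphs}
Let $s_{g,n}$ be the number of strata of $\Mbar_{g,n}$, including the open one. Exact values have been computed by Maggiolo--Pagani \cite{MP}, who work with unordered markings, and by Chan \cite{Cha}. For $g=2,3,4,5$, one has
\[s_{g,0}=7,\quad 42,\quad 379,\quad 4555.\]

The zero-dimensional strata of $\Mbar_g$ correspond to trivalent graphs, whose asymptotic number was found by Bollob\'as \cite{Bol}. They turn out to be an exponentially small proportion of all strata. More is known when each graph $\Gamma$ is given the weight $1/|\Aut(\Gamma)|$. Such sums are formal Gaussian integrals, whose asymptotics are studied in \cite{Bor1}, and bounds for weighted numbers of stable graphs appear in \cite[\S10]{Agg}. Unweighted \emph{signed} counts of graphs without markings, namely the Euler characteristics of graph complexes, were estimated by Borinsky--Vogtmann \cite{BV} and Borinsky \cite{Bor2}. To our knowledge, no large genus asymptotic formula for $s_{g,n}$ itself was known, even for $n=0$.

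\subsection{Asymptotic formulas}
Let $\tau=1.25643\ldots$ be the positive root of $e^\tau=1+2\tau$.

\begin{theorem}[Corollary~\ref{cor:ordered}]\label{thm:intro0}
As $g\to\infty$,
\[s_{g,0}=\frac{e^{\tau^2+3\tau}}{2\pi\sqrt{2\tau-1}}\cdot\frac{(g-2)!}{(\tau^2-\tau)^{g-1}}\,\bigl(1+O(g^{-1})\bigr).\]
\end{theorem}

In the presence of markings, $\tau$ is replaced by a parameter that depends on $n/(g-1)$. For $x>0$, put
\begin{equation}\label{eq:wy}
w=\frac{2x}{e^x-1}\quad\text{and}\quad y=x+w-2=x\coth\frac x2-2.
\end{equation}

\begin{theorem}[Corollary~\ref{cor:ordered}]\label{thm:intro}
Let $x\in(0,\tau]$ be the unique solution of
\[\frac{2\log w-w+1}{y}=\frac{n}{g-1},\quad\text{and let}\quad
\Delta=1+\frac n{g-1}\Bigl(1-\frac{2y}{x^2-y^2}\Bigr).\]
Then as $g\to\infty$, uniformly in $n\geq0$,
\[s_{g,n}\sim\frac{(g-2)!}{2\pi(xy)^{g-1}}\Bigl(\frac{g-1}{e\,y}\Bigr)^{n}
e^{x(x+w+2)}\sqrt{\frac{x-y}{(x+y)\Delta}}.\]
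\end{theorem}

Our main result, Theorem~\ref{thm:main}, also treats markings that are colored with $m$ colors instead of being ordered. The case $m=1$ counts the strata of $\Mbar_{g,n}/\symS_n$, which are the objects generated in \cite{MP}. The remaining regime, where $g$ is fixed, is elementary (Remark~\ref{rem:fix}).

\subsection{Typical strata}
The \emph{geometric genus} of a stratum is the sum of the genera of the normalized components of any curve in it.

\begin{corollary}[Corollary~\ref{cor:poisson}]
As $g\to\infty$, uniformly in $n$, the geometric genus of a uniformly chosen stratum of $\Mbar_{g,n}$ is asymptotically Poisson with mean $2x$.
\end{corollary}

For instance, the proportion of strata of $\Mbar_g$ whose curves have only rational components tends to $(1+2\tau)^{-2}=0.081\ldots$.

\begin{theorem}[Theorem~\ref{thm:codim}]
The codimension of a uniformly chosen stratum of $\Mbar_g$ is asymptotically normal with mean $\alpha g$ and variance $\beta g$, where $\alpha=2.449\ldots$ and $\beta=0.313\ldots$.
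\end{theorem}

\subsection{Method of proof}
We express the number of strata as a sum over graphs without markings, each equipped with an automorphism (\S\ref{s:mark}). We then separate the fixed edges from the rest of the graph, which we call the \emph{defect}. The sum over the fixed edges has a closed form (\S\ref{s:exact}). Only defects with three kinds of components contribute to the leading term. The others are controlled by passing to the quotient by the automorphism, which has about half as many loops (\S\ref{ss:defect}).

The removal of trees goes back to Wright \cite{Wri}, and half-integer powers as in \eqref{eq:F} were used by de Panafieu \cite{dP} to count labeled connected graphs. Proposition~\ref{p:exact} is a rearranged specialization of the Wick formula of Getzler--Kapranov \cite{GK}, which we prove directly. The isolation of the automorphisms that matter follows the pattern of \cite{Bol,BV,Bor2}. A comparison with quotients is used for weighted rooted trees by Choi--Kiem--Lee \cite[\S7]{CKL}.

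\medskip
Throughout, $c$ and $C$ are positive constants whose values may change. They and all implied constants may depend on the number of colors. We write $f\asymp h$ if $ch\le f\le Ch$, and we set $0^0=(-1)!!=1$.

\section{Removing the markings}\label{s:mark}
In this section, we express the generating series of marked stable graphs in terms of graphs without markings.

\subsection{Stable graphs}
Our graphs may have loops and multiple edges, and each vertex $v$ has a genus $g(v)\geq0$. Automorphisms act on vertices and half-edges and preserve the genera. The valence $\val(v)$ counts the half-edges at $v$, including legs. We call $v$ \emph{stable} if its \emph{excess}
\[\ex(v)=2g(v)-2+\val(v)\]
is positive. Put $\gamma(\Gamma)=\sum_vg(v)$. A \emph{stable graph of genus $g$} is a connected graph with stable vertices and $h^1(\Gamma)+\gamma(\Gamma)=g$. Its stratum has codimension $|E(\Gamma)|$ and geometric genus $\gamma(\Gamma)$. For any graph without legs, we set
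\[\chi(\Gamma)=|E(\Gamma)|-|V(\Gamma)|+\gamma(\Gamma)=\frac12\sum_v\ex(v).\]
This equals $g-1$ if $\Gamma$ is connected of genus $g$.

We treat two cases at once. In the \emph{ordered case}, the legs are labeled $1,\dots,n$ and all generating series in $z$ are exponential. In the \emph{colored case}, each leg carries one of $m$ colors, where $m\geq1$ is fixed, and the series are ordinary. For $k\geq2$, write
\[f^{[k]}=f(0)\ \text{ in the ordered case},\qquad f^{[k]}=f(z^k)\ \text{ in the colored case},\]
and let $f^{[1]}=f$. In both cases, $f^{[k]}$ counts $k$-tuples of identical objects.

Fix $\eta\in[0,1]$, and give each graph the weight $\eta^{\gamma(\Gamma)}$. Let
\[S_g(z)=\sum_{n\geq0}a_{g,n}z^n\]
be the generating series of isomorphism classes of stable graphs of genus $g$ by the number of legs. Thus $a_{g,n}=s_{g,n}/n!$ in the ordered case with $\eta=1$.

\subsection{Trees}
A \emph{branch} is either a leg, or an edge leading to a vertex of genus zero that carries at least two further branches. A \emph{bush} is an unordered, possibly empty, collection of branches. Their generating series $T$ and $w$ satisfy
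\begin{equation}\label{eq:tree}
w=\exp\sum_{k\geq1}\frac{T^{[k]}}k\quad\text{and}\quad T=p+(w-1-T),
\end{equation}
where $p=z$ in the ordered case and $p=mz$ in the colored case. Hence
\begin{equation}\label{eq:R}
2\log w-w+1=R,\quad\text{where }~R=p+2\sum_{k\geq2}\frac{T^{[k]}}k.
\end{equation}
In the ordered case, $R=z$.

\begin{lemma}\label{l:tree}
The radius of convergence $\rho$ of $w$ lies in $(0,1)$, and that of $R$ is larger than $\rho$. On $[0,\rho]$, the function $w$ increases from $1$ to $2$. Moreover,
\[2-w(z)\asymp\sqrt{1-z/\rho}\quad\text{and}\quad[z^k]w\asymp\rho^{-k}k^{-3/2}\quad(k\geq1).\]
\end{lemma}
\begin{proof}
Comparison with plane trees gives $\rho>0$. On $[0,\rho)$, we have $R'=(2/w-1)w'$ with $R',w'>0$. So $w<2$ there, and $z\le R\le2\log2-1$. It follows that $\rho<1$, and that $R$ converges for $|z|<\sqrt\rho$. If $w(\rho)<2$, then \eqref{eq:R} would continue $w$ analytically past $\rho$, contrary to Pringsheim's theorem.

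Now regard $\sum_{k\geq2}T^{[k]}/k$ as a known analytic function. Then \eqref{eq:tree} is an aperiodic smooth implicit-function schema for $T$, with characteristic equation $w=2$. By \cite[Theorem~VII.3]{FS}, $T$ has a square-root singularity at $\rho$ and coefficients of order $\rho^{-k}k^{-3/2}$. The same holds for $w=2T+1-p$, whose coefficients are all positive.
\end{proof}

\subsection{Orbit counting}
Let $\sigma$ be an automorphism of a graph $\Gamma$ without legs. An edge is \emph{fixed} if both of its half-edges are fixed. An orbit of $k$ edges is \emph{reversed} if $\sigma^k$ interchanges the two halves of its edges.

\begin{definition}
The \emph{weight} $\omega(\Gamma,\sigma)$ is the product of $\eta^{\gamma(\Gamma)}$ and the following factors:
\begin{enumerate}
\item $w^{[k]}$ for each orbit of $k$ vertices;
\item $1/(2-w^{[k]})$ for each orbit of $k$ edges that is not reversed;
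\item $w^{[k]}/(2-w^{[2k]})$ for each reversed orbit of $k$ edges.
\end{enumerate}
\end{definition}

Each factor is a series in $z$ with nonnegative coefficients. We write $\Aut(\Gamma,\sigma)$ for the centralizer of $\sigma$ in $\Aut(\Gamma)$.

\begin{proposition}\label{p:burnside}
For $g\geq2$,
\begin{equation}\label{eq:burnside}
S_g(z)=\sum_{(\Gamma,\sigma)}\frac{\omega(\Gamma,\sigma)}{|\Aut(\Gamma,\sigma)|},
\end{equation}
where the sum is over isomorphism classes of stable graphs $\Gamma$ of genus $g$ without legs, equipped with an automorphism $\sigma$.
\end{proposition}
\begin{proof}
Delete the legs of a marked stable graph. Then repeatedly prune the univalent vertices of genus zero, and smooth the bivalent ones. The result is a stable graph $\Gamma$ without legs. The marked graph is recovered by placing a bush at each vertex of $\Gamma$ and a sequence of nonempty bushes along each edge. Every such decoration gives a stable graph. Two decorations give isomorphic graphs exactly when they lie in one orbit of $\Aut(\Gamma)$.

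Sequences of nonempty bushes are counted by $1/(2-w)$. Palindromic sequences are counted by $w/(2-w^{[2]})$, where the numerator accounts for the central bush, if any. So $\omega(\Gamma,\sigma)$ counts the decorations fixed by $\sigma$. Apply Burnside's lemma, and group the automorphisms into conjugacy classes.
\end{proof}

For $\chi\geq1$, let $Z_\chi$ be the sum \eqref{eq:burnside} taken over possibly disconnected graphs with stable vertices and $\chi(\Gamma)=\chi$. By the same argument, it counts disjoint unions of marked stable graphs of genera $g_i\geq2$ with $\sum(g_i-1)=\chi$. A disconnected graph is a union of two nonempty ones, so coefficientwise
\begin{equation}\label{eq:conn}
0\le Z_\chi-S_{\chi+1}\le\sum_{j=1}^{\chi-1}Z_jZ_{\chi-j}.
\end{equation}

\section{An exact formula}\label{s:exact}
In this section, we carry out the summation over the fixed edges in $Z_\chi$.

\subsection{Defects}
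\begin{definition}
A \emph{defect} is a graph $D$ without legs, possibly empty or disconnected, together with an automorphism $\sigma$ such that
\begin{enumerate}
\item $\sigma$ fixes no half-edge;
\item every vertex moved by $\sigma$ is stable;
\item no vertex is isolated of genus zero.
\end{enumerate}
\end{definition}

By (1), a fixed vertex cannot be univalent. So all vertices of $D$ have nonnegative excess, and $\chi(D)\geq0$. The vertices of excess zero are fixed, and have $(g(v),\val(v))=(1,0)$ or $(0,2)$. We call them \emph{neutral}. Let $a(D)$ be their number, and let $b(D)$ be the number of the other fixed vertices. For $\delta\geq0$, define
\begin{equation}\label{eq:phi}
\phi_\delta(\xi)=\sum_{(D,\sigma):\,\chi(D)=\delta}\frac{\omega(D,\sigma)}{|\Aut(D,\sigma)|}\,(e^\xi-1)^{a(D)}e^{b(D)\xi}.
\end{equation}

\begin{lemma}\label{l:phi0}
Let $\lambda=1/(2-w^{[2]})$ and $u=e^\xi-1$. Then
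\[\phi_0(\xi)=\exp\Bigl(\eta wu+\frac12\lambda w^2u+\frac14\lambda w^2u^2\Bigr).\]
\end{lemma}
\begin{proof}
If $\chi(D)=0$, then all vertices are neutral. A component of $D$ is therefore an isolated vertex of genus one, a vertex with a reversed loop, or a pair of vertices joined by two interchanged edges. These have weights $\eta w$, $\lambda w^2$ and $\lambda w^2$, and automorphism groups of orders $1$, $2$ and $4$. The exponential formula completes the proof.
\end{proof}

\subsection{Summation over the fixed edges}
Let
\[U(\xi)=e^\xi-1-\xi-\frac{\xi^2}2\quad\text{and}\quad
H(\xi)=\Bigl(1-\frac{2w}{2-w}\cdot\frac{U(\xi)}{\xi^2}\Bigr)^{-1}.\]
For a power series $\phi(\xi)$ and an integer $j\geq0$, put
\begin{equation}\label{eq:F}
F_j[\phi]=\frac{(2j-1)!!}{(2-w)^j}\,[\xi^{2j}]\,\phi(\xi)H(\xi)^{j+\frac12}.
\end{equation}

\begin{proposition}\label{p:exact}
For $\chi\geq1$,
\[Z_\chi=\sum_{\delta=0}^{\chi}F_{\chi-\delta}[\phi_\delta].\]
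The pairs $(\Gamma,\sigma)$ counted by the term indexed by $\delta$ have at least $\chi-\delta$ fixed edges.
\end{proposition}
\begin{proof}
Given $(\Gamma,\sigma)$, delete its $r$ fixed edges and the $v$ vertices of genus zero that become isolated. What remains is a defect $D$. Writing $\delta=\chi(D)$, we have $j:=\chi-\delta=r-v$. Since $2r\geq3v$, we have $0\le j\le r$.

Conversely, fix $(D,\sigma)$ and take $2r$ labeled half-edges. Distribute them among the fixed vertices of $D$ and $v$ new unlabeled vertices. Stability means that each neutral vertex receives at least one, and each new vertex at least three. This can be done in
\[(2r)!\,[\xi^{2r}]\,(e^\xi-1)^{a(D)}e^{b(D)\xi}\,\frac{U(\xi)^v}{v!}\]
ways. The half-edges can then be paired in $(2r-1)!!$ ways. The group $\Aut(D,\sigma)\times\symS_{2r}$ acts on these choices. Its orbits are the isomorphism classes of pairs $(\Gamma,\sigma)$ with the given $D$, $r$ and $v$, and its stabilizers are the groups $\Aut(\Gamma,\sigma)$. Moreover,
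\[\omega(\Gamma,\sigma)=\omega(D,\sigma)\,w^v(2-w)^{-r}.\]
Hence the defects with $\chi(D)=\delta$ contribute
\[\frac1{(2-w)^j}\,[\xi^{2j}]\,\phi_\delta(\xi)\sum_{v\geq0}\frac{(2j+2v-1)!!}{v!}\Bigl(\frac{w\,U(\xi)}{(2-w)\xi^2}\Bigr)^v.\]
By the binomial theorem, the sum over $v$ is $(2j-1)!!\,H(\xi)^{j+1/2}$.
\end{proof}

\begin{example}[$g=2$]
Let $z=0$ and $\eta=1$, so that $w=\lambda=1$. Then
\[\phi_0=1+\tfrac32\xi+\tfrac{17}8\xi^2+\cdots\quad\text{and}\quad H^{3/2}=1+\tfrac12\xi+\tfrac13\xi^2+\cdots,\]
which gives $F_1[\phi_0]=\frac{77}{24}$. In the stable graphs of genus two, the proportions of automorphisms fixing no half-edge are $1,\frac12,\frac12,\frac58,0,\frac12,\frac23$. Their sum is $F_0[\phi_1]=\frac{91}{24}$, and the two terms add up to $s_{2,0}=7$.
\end{example}

\section{Asymptotic formulas and typical strata}\label{s:asymp}
In this section, we state the main theorem and derive its consequences.

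\subsection{The saddle point}
From now on, $z$ is a real number in $[0,\rho)$ and $\eps=1-z/\rho$. Since $w(z)\in[1,2)$, the equations \eqref{eq:wy} define $x\in(0,\tau]$ and $y>0$ as functions of $z$. They satisfy
\begin{equation}\label{eq:ids}
w(e^x-1)=2x,\qquad 2-w=x-y,\qquad we^x-2=x+y.
\end{equation}
As $z\to\rho$, we have $x\to0$ and $y\sim x^2/6$. Define
\[A=xy,\qquad B=\sqrt{\frac{x-y}{x+y}}\;e^{2\eta x+\lambda x(x+w)},\qquad\mu=\frac{zR'}y,\qquad\Delta=\frac{z\mu'}{\mu},\]
where primes denote derivatives in $z$, and $\Delta=1$ at $z=0$. By Lemma~\ref{l:phi0}, the exponential factor in $B$ is $\phi_0(x)$. Note that $B$ extends to a positive continuous function on $[0,\rho]$.

\begin{lemma}\label{l:saddle}
We have $-zA'/A=\mu$ and
\begin{equation}\label{eq:yprime}
y'=-R'\Bigl(1-\frac{2y}{x^2-y^2}\Bigr).
\end{equation}
The function $\mu$ increases from $0$ to $\infty$ on $[0,\rho)$, and
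\[y\asymp\eps,\qquad\mu\asymp\frac z\eps,\qquad z\mu'\asymp\frac z{\eps^2},\qquad z(z\mu')'=O\Bigl(\frac z{\eps^3}\Bigr).\]
\end{lemma}
\begin{proof}
By \eqref{eq:R} and \eqref{eq:ids}, $w'=wR'/(x-y)$. Differentiating the first identity in \eqref{eq:ids} gives $x'=-2xR'/(x^2-y^2)$. Adding these and using $w=2-x+y$, we obtain \eqref{eq:yprime}. It follows that $A'=-xR'$.

The substitution $x\mapsto-x$ replaces $w$ by $we^x=w+2x$. Hence $2\log w-w+1$ is an even analytic function of $x$. It equals $2\log2-1-x^2/4+O(x^4)$ near zero, and its derivative is negative for $x>0$. Since $R$ is analytic with $R'>0$ on $[0,\rho]$, we see that $x^2$ is analytic in $z$ with negative derivative on this closed interval. The same holds for
\[y=\sum_{k\geq1}\frac{4x^2}{x^2+4\pi^2k^2},\]
which therefore has a simple zero at $\rho$. Finally,
\[z\mu'=\frac z{y^2}\bigl((zR')'\,y-zR'y'\bigr),\]
and the last factor is analytic and positive on $[0,\rho]$. The estimates follow.
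\end{proof}

\subsection{Asymptotic formulas}
\begin{theorem}\label{thm:main}
Let $z\in[0,\rho)$ be the solution of $(g-1)\mu(z)=n$, and evaluate $A$, $B$ and $\Delta$ at $z$. In both the ordered and the colored case,
\[a_{g,n}\sim\frac{(g-2)!}{2\pi}\cdot\frac{B}{A^{g-1}\sqrt\Delta}\cdot\frac1{n!}\Bigl(\frac n{ez}\Bigr)^n\]
as $g\to\infty$, uniformly in $n\geq0$. For $n=0$, the last factor is $1$ and the relative error is $O(g^{-1})$.
\end{theorem}

The proof is completed in \S\ref{ss:main}.

\begin{corollary}\label{cor:ordered}
Theorems~\ref{thm:intro0} and \ref{thm:intro} hold.
\end{corollary}
\begin{proof}
Take the ordered case with $\eta=1$. Then $R=z$ and $\lambda=1$, so $n/z=(g-1)/y$ and $\Delta=1-\mu y'$. Now use \eqref{eq:R} and \eqref{eq:yprime}. For $n=0$, we have $w=1$, $x=\tau$ and $y=\tau-1$.
\end{proof}

\begin{remark}[Fixed genus]\label{rem:fix}
Fix $g\geq2$ and put $\chi=g-1$. The most singular terms of \eqref{eq:burnside} at $\rho$ are those with $3\chi$ fixed edges. They come from the trivalent graphs with $\sigma$ the identity. Let $c_g=\sum1/|\Aut(\Gamma)|$ over these graphs. Since $(2-w)^2\sim4\rho R'(\rho)\eps$, singularity analysis \cite[Chapter~VI]{FS} gives
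\[a_{g,n}\sim\frac{c_g}{2^\chi(\rho R'(\rho))^{3\chi/2}\,\Gamma(3\chi/2)}\,\rho^{-n}n^{3\chi/2-1}\quad\text{as }n\to\infty.\]
\end{remark}

\subsection{Typical strata}
\begin{corollary}\label{cor:poisson}
Choose an isomorphism class of stable graphs of genus $g$ with $n$ legs uniformly at random, and evaluate $x$ at the point $z$ of Theorem~\ref{thm:main}. The total variation distance between the law of $\gamma(\Gamma)$ and the Poisson law with mean $2x$ tends to zero as $g\to\infty$, uniformly in $n$.
\end{corollary}
\begin{proof}
Only $B$ depends on $\eta$ in Theorem~\ref{thm:main}. Dividing by the case $\eta=1$, we get $\EE\,\eta^{\gamma(\Gamma)}\sim e^{2x(\eta-1)}$. Along any sequence on which $x$ converges in $[0,\tau]$, the assertion follows from the continuity theorem for probability generating functions. By compactness, this suffices.
\end{proof}

\begin{theorem}\label{thm:codim}
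Let $L_g$ be the codimension of a uniformly chosen stratum of $\Mbar_g$, and put
\[\alpha=\frac\tau{2(\tau-1)}\quad\text{and}\quad\beta=\alpha\Bigl(\alpha-1-\frac2{2\tau-1}\Bigr).\]
Then $(L_g-\alpha g)/\sqrt{\beta g}$ converges in law to a standard normal variable.
\end{theorem}

This is proved in \S\ref{ss:codim}.

\section{Proofs of the asymptotic formulas}
We first estimate $\phi_\delta$ and $F_j$. Together, these determine $S_g(z)$ uniformly on the whole interval $[0,\rho)$. Because the estimate is uniform up to $\rho$, we can then extract every coefficient of $S_g$.

\subsection{Counting defects}\label{ss:defect}
\begin{lemma}\label{l:defect}
For every $K\geq1$, there is a constant $C$ such that for all $\delta\geq0$,
\[\sum_{(D,\sigma):\,\chi(D)=\delta}\frac{K^{|V(D)|+|E(D)|}}{|\Aut(D,\sigma)|}\le C^{\delta+1}\sqrt{\delta!}.\]
\end{lemma}
\begin{proof}
Cut all edges of $D$ in half. An orbit of vertices is then described by its size $k$, the genus and the valence $d$ of its vertices, and the permutation $\pi\in\symS_d$ induced by $\sigma^k$ on the half-edges at one vertex. In a count weighted by inverse orders of automorphism groups, each $\pi$ has weight $1/(k\,d!)$. So the total weight of all $\pi$ is at most one.

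Suppose that there are $a$ neutral vertices and $\ell$ other orbits. List the orbits of each kind in some order, which introduces the factor $1/(a!\,\ell!)$. Each neutral vertex has two possible types. Let $t_i\geq1$ be the total excess of the $i$-th other orbit, so that $\sum t_i=2\delta$. Given $t_i$, there are at most $t_i(t_i+1)\le4^{t_i}$ choices for its size, genus and valence. Hence the lists have total weight at most $2^a64^\delta$ for each $a$, summed over all $\ell$.

A stable vertex has $\val(v)\le\ex(v)+2\le3\ex(v)$. Therefore,
\begin{equation}\label{eq:size}
\ell\le2\delta,\qquad|V(D)|\le2\delta+a,\qquad|E(D)|\le3\delta+a.
\end{equation}

Next, we bound the number $h$ of cycles of $\sigma$ on half-edges. A neutral vertex carries at most one cycle. If the $i$-th orbit is a fixed vertex, then its cycles have length at least two, so there are at most $t_i/2+1$ of them. If it has size $k\geq2$, then there are at most $d\le t_i/k+2\le t_i/2+2$ of them. Thus
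\[h\le h_0:=\delta+2\ell+a.\]

It remains to pair the half-edges compatibly with $\sigma$. Such a pairing induces an involution on the $h$ cycles. The number of these involutions is
\[\sum_i\binom h{2i}(2i-1)!!\le2^h\sqrt{h!}\le4^{h_0}\,\ell!\,\sqrt{\delta!\,a!},\]
where we used $h_0!\le4^{h_0}\delta!\,\ell!\,\ell!\,a!$. A cycle can be paired with itself in at most one way, and two cycles of length $l$ can be paired in $l\le2^l$ ways. So each involution comes from at most $2^{|E(D)|}$ pairings.

Combining these bounds with \eqref{eq:size}, we find that the sum in the lemma is at most
\[\sum_{a\geq0}C^{\delta+a}\,\frac{\sqrt{\delta!}}{\sqrt{a!}},\]
and the sum over $a$ converges.
\end{proof}

A defect has no fixed edges. All other factors of $\omega$ are bounded on $[0,\rho]$, since $w\le2$ and $w^{[k]}\le w(\rho^2)<2$ for $k\geq2$. As $x\le\tau$, Lemma~\ref{l:defect} gives
\begin{equation}\label{eq:phibound}
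\phi_\delta(x)\le C^{\delta+1}\sqrt{\delta!}\quad\text{uniformly in }z\in[0,\rho).
\end{equation}

\subsection{Large powers}
In this subsection, $w$ is any number in $[\frac12,2)$. The numbers $x$, $y$ and $A=xy$ are defined by \eqref{eq:wy}.

\begin{lemma}\label{l:power}
Let $\phi$ be a nonzero entire function with nonnegative coefficients. For $j\geq0$,
\[F_j[\phi]\le C\,\frac{j!}{j+1}\,A^{-j}\phi(x)\]
with an absolute constant $C$. If $\phi(2x)\le K\phi(x)$, then for $j\geq1$,
\[F_j[\phi]=\frac{(j-1)!}{2\pi A^j}\sqrt{\frac{x-y}{x+y}}\;\phi(x)\bigl(1+O(j^{-1})\bigr),\]
where the implied constant depends only on $K$.
\end{lemma}
\begin{proof}
Let $P(\xi)=(2-w)\xi^2/2-wU(\xi)$, so that $H=(2-w)\xi^2/(2P)$. By \eqref{eq:ids},
\begin{equation}\label{eq:P}
P(x)=A,\qquad\frac{dP}{d\xi}(x)=0,\qquad\frac{d^2P}{d\xi^2}(x)=-(x+y).
\end{equation}
We can also write $H(xs)=1/(1-q(s))$, where
\[q(s)=\frac{2wx}{2-w}\sum_{k\geq1}\frac{x^{k-1}s^k}{(k+2)!}.\]
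Here $q(1)<1$, because $P(x)>0$. So $H(xs)/H(x)$ is the probability generating function of a random variable $X$. By \eqref{eq:P}, $X$ has mean $2$ and variance $\kappa=x(x+y)/y$.

As $w\to2$, the function $q(s)$ tends to $2s/3$ locally uniformly. So $q$ varies continuously with $w$ in the compact interval $[\frac12,2]$, with $q(1)<1$ and $q'(0)>0$ throughout. It follows that $H(xs)$ is uniformly bounded on a fixed disc of radius greater than one, and that $\PP(X=0)$ and $\PP(X=1)$ are bounded below. Hence $f(\theta)=\EE\,e^{i\theta(X-2)}$ satisfies, uniformly in $w$ and $|\theta|\le\pi$,
\begin{equation}\label{eq:char}
\begin{split}
|f(\theta)|&\le e^{-c\theta^2},\\
f(\theta)^j&=e^{-j\kappa\theta^2/2}\bigl(1-ij\kappa_3\theta^3/6\bigr)+O\bigl(e^{-cj\theta^2}(j\theta^4+j^2\theta^6)\bigr),
\end{split}
\end{equation}
where $\kappa_3=O(1)$ is the third cumulant of $X$.

Let $Y$ have probability generating function proportional to $\phi(xs)H(xs)^{1/2}$. Cauchy's formula on the circle $|\xi|=x$ gives
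\[F_j[\phi]=\frac{(2j-1)!!}{(2A)^j}\,H(x)^{1/2}\phi(x)\cdot I_j,\qquad
I_j=\frac1{2\pi}\int_{-\pi}^\pi f(\theta)^j\,\EE\,e^{i\theta Y}\,d\theta.\]
By \eqref{eq:char}, $I_j=O((j+1)^{-1/2})$. Since
\[2^{-j}(2j-1)!!=(j-1)!\sqrt{j/\pi}\,\bigl(1+O(j^{-1})\bigr)\]
for $j\geq1$, this proves the first assertion.

If $\phi(2x)\le K\phi(x)$, then $\EE\,Y^2$ is bounded, so $\EE\,e^{i\theta Y}=1+i\theta\,\EE\,Y+O(\theta^2)$. Multiply this by \eqref{eq:char} and integrate. The odd terms vanish, and we get
\[I_j=(2\pi\kappa j)^{-1/2}\bigl(1+O(j^{-1})\bigr).\]
The second assertion follows from $H(x)/\kappa=(x-y)/(2(x+y))$.
\end{proof}

\subsection{The generating series}
\begin{proposition}\label{p:series}
Let $\chi=g-1$ and $M_\chi=(\chi-1)!\,A^{-\chi}$. Uniformly in $z\in[0,\rho)$,
\[S_g(z)=\frac B{2\pi}\,M_\chi\bigl(1+O(\chi^{-1})\bigr).\]
The terms of \eqref{eq:burnside} with fewer than $\chi/2$ fixed edges have sum $O(2^{-\chi}AM_\chi)$.
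\end{proposition}
\begin{proof}
By Lemmas~\ref{l:phi0} and \ref{l:power}, the term $\delta=0$ of Proposition~\ref{p:exact} equals $\frac B{2\pi}M_\chi(1+O(\chi^{-1}))$. For $1\le\delta\le\chi$, we have $\chi\le\delta(\chi-\delta+1)$. So Lemma~\ref{l:power} and \eqref{eq:phibound} give
\begin{equation}\label{eq:terms}
\frac{F_{\chi-\delta}[\phi_\delta]}{M_\chi}\le\frac{(CA)^\delta}{\sqrt{\delta!}}\binom\chi\delta^{-1}.
\end{equation}
Now $A$ is bounded, and $\binom\chi\delta\geq\chi$ unless $\delta=\chi$. Hence the sum of \eqref{eq:terms} over $\delta\geq1$ is $O(\chi^{-1})$. This proves the asserted formula with $Z_\chi$ in place of $S_g$.

In particular, $Z_j=O(M_j)$ for all $j\geq1$. By \eqref{eq:conn},
\[Z_\chi-S_g=O\Bigl(A^{-\chi}\sum_{j=1}^{\chi-1}(j-1)!\,(\chi-j-1)!\Bigr)=O(M_\chi/\chi),\]
since the sum of the reciprocals of a row of Pascal's triangle is bounded. This proves the first assertion.

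A term with fewer than $\chi/2$ fixed edges has $\delta>\chi/2$. For such $\delta$, the bound \eqref{eq:terms} is at most $2^{-\chi}(4CA)^\delta/\sqrt{\delta!}$. Summing over $\delta\geq1$ proves the second assertion.
\end{proof}

To pass from $S_g$ to its coefficients, we use the decay of the weight of a fixed edge away from the real axis.

\begin{lemma}\label{l:decay}
For $z\in(0,\rho)$ and $|t|\le\pi$,
\[\Bigl|\frac{2-w(z)}{2-w(ze^{it})}\Bigr|^4\le\Bigl(1+\frac{czt^2}{\eps^2}\Bigr)^{-1}.\]
\end{lemma}
\begin{proof}
Assume $t\ne0$ and write $w=\sum w_kz^k$. Taking the real part,
\[|2-w(ze^{it})|\geq2-w(z)+\sum_{k\geq1}w_kz^k(1-\cos kt).\]
Let $k_0=\lfloor\min(1/\eps,\pi/|t|)\rfloor\geq1$. For $k\le k_0$, we have $(z/\rho)^{k-1}\geq1/e$ and $1-\cos kt\geq ck^2t^2$. By Lemma~\ref{l:tree}, the sum is thus at least $czt^2k_0^{3/2}$, while $2-w(z)\le C\sqrt\eps$. With $s=|t|/\eps$, we obtain
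\[\Bigl|\frac{2-w(ze^{it})}{2-w(z)}\Bigr|\geq1+cz\min(s^2,s^{1/2}).\]
If $s\le2\pi$, then the right hand side is at least $1+czs^2$. If $s>2\pi$, then $z>\rho/2$, and its fourth power is at least $1+czs^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}
The case $n=0$ is Proposition~\ref{p:series} at $z=0$. Let $n\geq1$, and let $N$ be a random variable with $\PP(N=k)=a_{g,k}z^k/S_g(z)$. By Proposition~\ref{p:series}, we must show that
\begin{equation}\label{eq:goal}
\PP(N=n)\sim\frac{n^ne^{-n}}{n!\,\sqrt\Delta}
\end{equation}
along every sequence of pairs $(g,n)$ with $\chi=g-1\to\infty$. Passing to subsequences, we may assume that $n$ is constant or tends to infinity.

\smallskip
\noindent\underline{Case 1}: $n$ is constant. Then $z\to0$ and $\Delta\to1$. Since $\mu$ has a simple zero at the origin and $\chi\mu(z)=n$, Proposition~\ref{p:series} and Lemma~\ref{l:saddle} give, for $0<s\le1$,
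\[\EE\,s^N\sim\Bigl(\frac{A(z)}{A(sz)}\Bigr)^\chi=\exp\Bigl(-\chi\int_{sz}^z\frac{\mu(u)}u\,du\Bigr)\longrightarrow e^{-n(1-s)}.\]
So $N$ converges in law to a Poisson variable with mean $n$, and \eqref{eq:goal} holds.

\smallskip
\noindent\underline{Case 2}: $n\to\infty$. Put $b=\sqrt{\chi z\mu'}=\sqrt{n\Delta}$. By Lemma~\ref{l:saddle},
\begin{equation}\label{eq:b}
(b\eps)^2\asymp\chi z\longrightarrow\infty,
\end{equation}
since $\chi z\asymp\chi$ for $z\geq\rho/2$ and $\chi z\asymp n$ otherwise.

Fix a real number $\theta$. By \eqref{eq:b}, replacing $z$ by $ze^{\theta/b}$ changes $z$, $\eps$ and $B$ by factors $1+o(1)$. As a function of $\log z$, the first two derivatives of $-\chi\log A$ are $n$ and $b^2$, and the third is $O(\chi z/\eps^3)$. Hence Proposition~\ref{p:series} gives
\[\EE\,e^{\theta(N-n)/b}\sim\exp\Bigl(\frac{\theta^2}2+O\bigl((\chi z)^{-1/2}\bigr)\Bigr).\]
By the continuity theorem for moment generating functions, $(N-n)/b$ converges in law to a standard normal variable.

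We now make this convergence local. Write $S_g=S^{+}+S^{-}$, where $S^{+}$ collects the terms of \eqref{eq:burnside} with at least $\chi/2$ fixed edges. Both series have nonnegative coefficients. Since $A=O(\eps)$ and $b=O(\sqrt\chi/\eps)$, Proposition~\ref{p:series} shows that $b\,S^{-}(z)/S_g(z)\to0$. Therefore,
\begin{equation}\label{eq:fourier}
b\,\PP(N=n)=\frac1{2\pi}\int_{-\pi b}^{\pi b}e^{-in\theta/b}\,\frac{S^{+}(ze^{i\theta/b})}{S_g(z)}\,d\theta+o(1),
\end{equation}
and the integrand converges pointwise to $e^{-\theta^2/2}$.

Each term of $S^{+}$ is $(2-w)^{-r}$, with $r\geq\chi/2$, times a series with nonnegative coefficients. By Lemma~\ref{l:decay} and \eqref{eq:b}, the modulus of the integrand is thus at most
\[\Bigl(1+\frac{c\theta^2}\chi\Bigr)^{-\chi/8}\le\Bigl(1+\frac{c\theta^2}8\Bigr)^{-1}\quad\text{for }\chi\geq8.\]
By dominated convergence, \eqref{eq:fourier} tends to $1/\sqrt{2\pi}$. So $\PP(N=n)\sim(2\pi n\Delta)^{-1/2}$, which is \eqref{eq:goal} by Stirling's formula. \qed

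\subsection{Proof of Theorem~\ref{thm:codim}}\label{ss:codim}
For $t\in[\frac12,2]$, let $G_g(t)=\sum_\Gamma t^{|E(\Gamma)|}$, summed over the stable graphs of genus $g$ without legs. This is the sum \eqref{eq:burnside} with $t^{|E(\Gamma)|}$ in place of $\omega(\Gamma,\sigma)$. Define $Z_\chi$ and $\phi_\delta$ with the same replacement. In particular,
\[\phi_0=\exp\bigl(u+tu/2+t^2u^2/4\bigr),\quad\text{where }u=e^\xi-1.\]

Put $w=2t/(1+t)$, and define $x$ and $A$ by \eqref{eq:wy}. In the proof of Proposition~\ref{p:exact}, the fixed edges now have weight $t^r=w^{j}\cdot w^v(2-w)^{-r}$. Hence
\[Z_\chi=\sum_{\delta=0}^\chi w^{\chi-\delta}F_{\chi-\delta}[\phi_\delta].\]
Lemmas~\ref{l:defect} and \ref{l:power} apply to these weights, and so does \eqref{eq:conn}. With $A_t=A/w$ in place of $A$, the proof of Proposition~\ref{p:series} gives
\begin{equation}\label{eq:quasi}
G_g(t)=(g-2)!\,B_t\,A_t^{1-g}\bigl(1+O(g^{-1})\bigr)
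\end{equation}
uniformly in $t$, where $B_t$ is positive and continuous.

By \eqref{eq:P}, $A_t$ is the value of $\xi^2/(2t)-U(\xi)$ at its critical point $x$, which satisfies $x/t=e^x-1-x$. Denote differentiation with respect to $\log t$ by a dot. Then $-\dot A_t/A_t=x^2/(2tA_t)$. At $t=1$, we have
\[x=\tau,\qquad A_t=\tau^2-\tau,\qquad\frac{\dot x}x=-\frac1{2\tau-1}.\]
So the first two derivatives of $-\log A_t$ with respect to $\log t$ at $t=1$ are $\alpha$ and $\beta$. Taking $t=e^{\theta/\sqrt{\beta g}}$ in \eqref{eq:quasi}, we see that the moment generating function of $(L_g-\alpha g)/\sqrt{\beta g}$ tends to $e^{\theta^2/2}$ for every real $\theta$. \qed

\end{document}
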